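\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\k}{\mathbf{k}}
\DeclareMathOperator{\Bir}{Bir}
\newcommand{\B}[1]{\Bir(\p^2)_{#1}}
\newcommand{\cB}[1]{\overline{\Bir(\p^2)_{#1}}}

\title[On limits of plane Cremona transformations]{On limits of plane Cremona transformations of fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorems of Blanc and Calabri on the closure of the set of plane Cremona transformations of a given degree.
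\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\k$ is an algebraically closed field of characteristic $0$, and $\Bir(\p^2)$ is the group of birational self-maps of the projective plane over $\k$.

This group carries a Zariski topology, which goes back to \cite{De} and \cite{Se} and was made explicit in \cite{BF} (see \S\ref{SubSec:Top}). The set $\B{\le d}$ of maps of degree at most $d$ is closed, so it contains the closure of the set $\B{d}$ of maps of degree $d$. Whether the two coincide was asked in \cite[Remark 2.16]{BF} and decided by Blanc and Calabri \cite{BC}. Our purpose is to give a simpler proof of their answer:

\begin{theorem}[Blanc--Calabri]\label{Thm:Closure}
For $d\ge 1$, the equality $\cB{d}=\B{\le d}$ holds if and only if $d\le 8$ or $d\in\{10,12\}$.
\end{theorem}

A given map may thus fail to be a limit of maps of the next degree. The second theorem of \cite{BC} says how far one may have to go, and it follows from the same method:

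\begin{theorem}[Blanc--Calabri]\label{Thm:Gap}
For every $k\ge 1$, there are an integer $d$ and a map in $\B{d}$ that lies in none of the sets $\cB{d+1},\dots,\cB{d+k}$.

For every $d\ge 1$, each map in $\B{d}$ lies in $\cB{d+i}$ for some $i$ with $1\le i\le\max\{1,\frac d3\}$.
\end{theorem}

The negative parts of both theorems come from one observation (Proposition~\ref{Prop:Obstruction}):
\begin{quote}
\emph{If a map of degree $d$ is a limit of maps of degree $d+k$, with $k\ge 1$, then it sends some curve of degree at most $k$ into a curve of degree at most $k$.}
\end{quote}
Its proof does not involve the multiplicities of the base-points. For Theorem~\ref{Thm:Closure} it then suffices to exhibit maps that send no line into a line. A single family does this (Lemma~\ref{Lem:Examples}), and its degrees are the numbers $5e-2s$ with $e\ge4$ and $2\le s\le 6$, that is, $8$, $10$ and all integers from $12$ on. The positive parts use one family of quadratic maps and one numerical identity.

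\bigskip

We end this introduction with a comparison with \cite{BC}, which contains the only earlier proof known to us. That proof uses the Noether--Castelnuovo theorem, Hudson's test, the list of the homaloidal types of degree at most $11$, the description of the components of $\B{d}$ from \cite{BCM}, and a degeneration of quintic maps. Its obstructions are obtained by matching, case by case, the factors of the Jacobian of a limit with the base-points of its inverse, once for each theorem. None of these steps is needed here. In place of the list there remains a short computation by hand (Lemma~\ref{Lem:Small}). On the other hand, the analysis of \cite{BC} also gives an exact criterion for a general map to lie in $\cB{d+1}$ \cite[Corollary 5.2]{BC}, which we neither use nor reprove.

Several ideas are borrowed. The quadratic degeneration of \S\ref{SubSec:Two} is that of \cite{BC}, as are the ideas of passing to the limit in a closed condition on the Jacobian and of using nine base-points for Theorem~\ref{Thm:Gap}. Lemma~\ref{Lem:Move} is known from \cite{BCM}, and we include a direct proof. Apart from standard algebraic geometry, the only results we rely on are the basic properties of the topology stated in \S\ref{SubSec:Top}.

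\section{Families of birational maps and homaloidal types}
\subsection{The topology}\label{SubSec:Top}
Let $W_d$ be the projective space of non-zero triples of forms of degree $d$ in $x,y,z$. Let $H_d\subset W_d$ be the set of triples that define a birational map (common factors are allowed), and let $\pi_d\colon H_d\to\Bir(\p^2)$ send a triple to this map. We use the following facts \cite[\S2.1, Lemma 2.4, Corollaries 2.8 and 2.9]{BF}:
\begin{itemize}
\item the set $H_d$ is locally closed in $W_d$, and $\pi_d$ is continuous and closed, with image $\B{\le d}$;
\item inversion is a homeomorphism of $\Bir(\p^2)$.
\end{itemize}
A plane birational map and its inverse have the same degree, so each $\cB{d}$ is stable under inversion.

\subsection{Homaloidal types}
We recall some classical formulas (see \cite{Alb}). Let $\varphi\in\B{d}$, and let $\pi\colon X\to\p^2$ be a sequence of blow-ups of points $p_1,\dots,p_r$, possibly infinitely near, such that $\eta=\varphi\pi$ is a morphism. Write $H$ for the pull-back of a line by $\pi$, and $E_i$ for the total transform of the $i$-th exceptional curve. The pull-back of a line by $\eta$ has class
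$$M=dH-\sum m_iE_i,$$
where $m_i\ge0$ is the multiplicity of $\varphi$ at $p_i$.

\begin{definition}
We call $(d;m_1,\dots,m_r)$ the \emph{type} of $\varphi$. The $m_i$ may be listed in any order, and zeros may be added by blowing up further points. We write $m^a$ for $a$ entries equal to $m$. A \emph{type} always means the type of some birational map.
\end{definition}

The relations $M\cdot K_X=-3$ and $M^2=1$ are the Noether equalities
\begin{equation}\label{Eq:Noether}
\sum m_i=3d-3,\qquad \sum m_i^2=d^2-1.
\end{equation}
For an irreducible curve $C\subset\p^2$, let $\varphi(C)$ be the image by $\eta$ of its strict transform. If $\mu_i$ is the multiplicity of $C$ at $p_i$, and if points are given degree $0$, then
\begin{equation}\label{Eq:Image}
\deg\varphi(C)=d\deg C-\sum m_i\mu_i.
\end{equation}
Finally, if $p_1,p_2,p_3$ are non-collinear points of $\p^2$ and $\sigma$ is a quadratic map with these base-points, then $\varphi\sigma^{-1}$ has type
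\begin{equation}\label{Eq:Quad}
(d+c;\,m_1+c,\,m_2+c,\,m_3+c,\,m_4,\dots,m_r),\quad c=d-m_1-m_2-m_3.
\end{equation}

\begin{example}\label{Exa:Jonq}
For $e\ge2$, the de Jonqui\`eres map $[xz^{e-1}:yz^{e-1}+x^e:z^e]$ has multiplicity $e-1$ at $[0:1:0]$. By \eqref{Eq:Noether}, the other multiplicities satisfy $\sum m_i=\sum m_i^2=2e-2$. Its type is thus $(e;e-1,1^{2e-2})$.
\end{example}

\subsection{Moving the base-points}
The next lemma disposes of infinitely near points (compare \cite[Theorem 1 and Lemma 36]{BCM}). The proof uses Kleiman's iterated blow-ups \cite{Kl}.

\begin{lemma}\label{Lem:Move}
Let $\varphi$ have type $(d;m_1,\dots,m_r)$, and let $V\subset(\p^2)^r$ be a dense set of $r$-tuples of distinct points. Consider the maps of degree $d$ that have, for some $(p_1,\dots,p_r)\in V$, multiplicity $m_i$ at each $p_i$ and no other base-point. Then $\varphi$ lies in the closure of this set of maps, which is in particular non-empty.
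\end{lemma}
\begin{proof}
We may assume that the $m_i$ are listed in the order of the blow-ups in $\pi\colon X\to\p^2$. Let $Y_0$ be a point and $\mathcal X_0=\p^2$. Inductively, put $Y_{i+1}=\mathcal X_i$, and let $\mathcal X_{i+1}$ be the blow-up of the diagonal of $\mathcal X_i\times_{Y_i}\mathcal X_i$, mapped to $Y_{i+1}$ by the first projection. Then $\mathcal X_r\to Y_r$ is a smooth projective family over a smooth irreducible variety. Its fibres $X_y$ are all the surfaces obtained from $\p^2$ by $r$ successive blow-ups, and the $r$-tuples of distinct points of $\p^2$ form a dense open subset of $Y_r$. The blow-downs $X_y\to \p^2$ form a birational morphism $\mathcal X_r\to Y_r\times\p^2$, and the classes $H,E_i$ on the fibres come from divisors $\mathcal H,\mathcal E_i$ on $\mathcal X_r$. Let $\mathcal M$ be the line bundle associated to $d\mathcal H-\sum m_i\mathcal E_i$.

We have $X=X_{y_0}$ for some $y_0\in Y_r$. As $\eta$ is a sequence of blow-ups of points,
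$$H^1(X,\mathcal M|_X)=H^1(X,\eta^*\mathcal O(1))=H^1(\p^2,\mathcal O(1))=0.$$
By cohomology and base change \cite[Theorem III.12.11]{Ha}, this vanishing implies that the three sections defining $\eta$ extend to sections of $\mathcal M$ over an open neighbourhood $U$ of $y_0$. After shrinking $U$, they have no common zero. For each $y\in U$ they define a morphism $X_y\to\p^2$, which is birational since $(\mathcal M|_{X_y})^2=1$. This gives a map $\varphi_y\in\B{d}$ with multiplicities $m_1,\dots,m_r$ at the points given by $y$ and no other base-point.

Pushed down to $U\times\p^2$, the three sections are forms of degree $d$ whose coefficients are regular functions on $U$. So $y\mapsto\varphi_y$ is a morphism $U\to H_d$ followed by $\pi_d$, and is continuous. Since $V\cap U$ is dense in $U$ and $\varphi_{y_0}=\varphi$, the lemma follows.
\end{proof}

\begin{corollary}\label{Coro:Types}
Every type $(d;m_1,\dots,m_r)$ is that of a map whose base-points lie in $\p^2$, no three on a line. Any two of the $m_i$ have sum at most $d$, and any five have sum at most $2d$. Applying \eqref{Eq:Quad} to any three of the $m_i$ gives again a type.
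\end{corollary}
\begin{proof}
Apply Lemma~\ref{Lem:Move} to the set of tuples with no three points collinear. The inequalities follow from \eqref{Eq:Image}, applied to the line through two of the points and to the conic through five.
\end{proof}

\section{Existence of degenerations}
\subsection{The degeneration given by two multiplicities}\label{SubSec:Two}
The following is essentially \cite[Proposition 4.3]{BC}.

\begin{lemma}\label{Lem:Two}
Let $\varphi$ have type $(d;m_1,\dots,m_r)$, zeros being allowed. If $m_i+m_j=d-k$ for some $i\ne j$, then $\varphi\in\cB{d+k}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:Move}, we may assume that the points $p_1,\dots,p_r$ lie in $\p^2$. Choose coordinates with $p_i=[1:0:0]$ and $p_j=[0:1:0]$, and put
$$\nu_t=[x(z+ty):y(z+tx):(z+tx)(z+ty)],\qquad t\in\A^1.$$
In the chart $z=1$ this is $(x,y)\mapsto\left(\frac{x}{1+tx},\frac{y}{1+ty}\right)$, so $\nu_0$ is the identity and $\nu_t^{-1}=\nu_{-t}$. For $t\neq0$, the map $\nu_t$ is quadratic, with base-points $p_i$, $p_j$ and $[1:1:-t]$. For all but finitely many $t$, the last point is not a base-point of $\varphi$, so $\varphi\nu_{-t}$ has degree $d+k$ by \eqref{Eq:Quad}. The map $t\mapsto\varphi\nu_{-t}$ comes from a morphism $\A^1\to H_{2d}$, so it is continuous, and its value at $0$ is $\varphi$.
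\end{proof}

\subsection{Finding the two multiplicities}
In this subsection, a type is written with $m_1\ge m_2\ge\cdots$ and ends with at least two zeros. We put
$$m=m_1,\qquad n=m_2,\qquad \delta=d-m-n\ge0,\qquad S=\sum_{i\ge2}m_i(n-m_i)\ge0.$$
By \eqref{Eq:Noether}, $S=n(3d-3-m)-(d^2-1-m^2)$. Substituting $d=m+n+\delta$, we get
\begin{equation}\label{Eq:S}
S=(n-1)(2n-1)-\delta(2m-n+\delta).
\end{equation}
Note also that $m<d$ by \eqref{Eq:Noether}, so $n\ge1$ when $\delta=0$.

\begin{lemma}\label{Lem:Small}
Consider a type of degree $d\le11$, other than $(10;5^3,2^6)$. Then either two of its multiplicities have sum $d-1$, or $d\in\{8,10\}$ and two of them have sum $d-2$.
\end{lemma}
\begin{proof}
If $\delta=1$, there is nothing to prove.

Suppose that $\delta\ge2$. Then $n\le4$, and \eqref{Eq:S} gives
$$0\le S\le(n-1)(2n-1)-2(n+2)=(2n+1)(n-3),$$
where the second inequality is strict unless $m=n$ and $\delta=2$. If $m=n$ and $\delta=2$, then $n\in\{3,4\}$, so $d\in\{8,10\}$ and $m+n=d-2$. Otherwise $n=4$, $d=11$, and $(m,\delta)$ is $(5,2)$ or $(4,3)$. In the first case $S=5$, which is impossible because each term of $S$ is $0$, $3$ or $4$. In the second case $S=0$, so all non-zero multiplicities equal $4$, which is impossible because their sum is $30$.

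Suppose now that $\delta=0$, so that $2n\le d$ and $n\le5$. Let $a_j$ be the number of indices $i\ge2$ with $m_i=j$. Since $m+(n-1)=d-1$, we may assume that $a_{n-1}=0$. By \eqref{Eq:S} and \eqref{Eq:Noether},
$$\sum_j j(n-j)a_j=(n-1)(2n-1),\qquad \sum_j ja_j=2d+n-3.$$
We have $n\neq1$ because $a_0>0$, and $n\ne2$ by the first equation.

$(i)$ If $n=3$, then $a_1=5$ and $3a_3=2d-5$. Either $d=7$, $a_3=3$ and we take $3+3$, or $d=10$, $m=7$ and we take $7+1$.

$(ii)$ If $n=4$, then $3a_1+4a_2=21$, so $(a_1,a_2)$ is $(3,3)$ or $(7,0)$. In the first case $4a_4=2d-8$, so $d\in\{8,10\}$ and we take $m+2=d-2$. In the second case $4a_4=2d-6$, so the type is $(9;5,4^3,1^7)$ or $(11;7,4^4,1^7)$. For the former we take $4+4$. The latter is excluded by Corollary~\ref{Coro:Types}, as $7+4\cdot4>22$.

$(iii)$ If $n=5$, the equations read
$$2a_1+3a_2+3a_3=18,\qquad a_1+2a_2+3a_3+5a_5=2d+2.$$
For $d=11$ they give $5a_5\ge6$, so $a_5\ge 2$ and we take $5+5$. For $d=10$ we take $5+3$ if $a_3>0$. If $a_3=0$, they give $a_2\le6$ and $a_2+10a_5=26$, so the type is $(10;5^3,2^6)$.
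\end{proof}

\begin{proposition}\label{Prop:Inclusions}
We have $\B{d}\subset\cB{d+1}$ for $d\le7$ and for $d\in\{9,11\}$, and $\B{d}\subset\cB{d+2}$ for $d\in\{8,10\}$.
\end{proposition}
\begin{proof}
The first assertion follows from Lemmas~\ref{Lem:Two} and~\ref{Lem:Small}. For $d\in\{8,10\}$, it gives $\cB{d+1}\subset\cB{d+2}$. The same two lemmas then prove the second assertion, except for the maps $\varphi$ of type $(10;5^3,2^6)$.

For such a map we may assume, by Lemma~\ref{Lem:Move}, that the base-points lie in $\p^2$, no three on a line. The strict transform $L\subset X$ of the line through two points of multiplicity $5$ is then a $(-1)$-curve with $M\cdot L=0$. So $\eta\colon X\to\p^2$ is a sequence of blow-ups whose last exceptional curve is $L$, and the multiplicity of $\varphi^{-1}$ at the corresponding point is $H\cdot L=1$. Hence $\varphi^{-1}$ is not of type $(10;5^3,2^6)$. It therefore lies in $\cB{12}$, and so does $\varphi$.
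\end{proof}

The next result is needed only for Theorem~\ref{Thm:Gap} (compare \cite[Lemma 4.5]{BC}).

\begin{proposition}\label{Prop:Third}
Each $\varphi\in\B{d}$ lies in $\cB{d+k}$ for some $k$ with $1\le k\le\max\{1,\frac d3\}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{Prop:Inclusions} we may assume that $d\ge3$, and then $n\ge1$ by \eqref{Eq:Noether}. By Lemma~\ref{Lem:Two}, it suffices to find $i\ne j$ such that $k=d-m_i-m_j$ satisfies $1\le k\le d/3$.

If $\delta\ge1$, then \eqref{Eq:S} gives $\delta(n+\delta)<2n^2$. So $\delta<n$ and $3\delta<d$, and the pair $m,n$ works.

Let $\delta=0$. If $n\le d/3$, the pair $m,0$ works, so we assume that $n>d/3$; in particular $n\ge2$. If $m>n=m_3$, the pair $m_2,m_3$ works. Otherwise $m_3<n$ or $m=n=d/2$, and in both cases $m_4<n$, since $\sum m_i^2<d^2$. The multiplicities smaller than $n$ thus have sum at least $3d-3-m-2n\ge3(n-1)$. As $S=(n-1)(2n-1)$, one of them satisfies $n-m_j\le(2n-1)/3<d/3$, and the pair $m,m_j$ works.
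\end{proof}

\section{Restrictions on the degenerations}
\subsection{Curves of small degree with image of small degree}
For $F\in H_N$, let $J(F)$ be the Jacobian determinant of $F$, a form of degree $3N-3$. By Euler's relation, the Jacobian matrix at $q$ sends $q$ to $NF(q)$. Consequently,
\begin{itemize}
\item[$(*)$] if $F(q)\ne0$, then $J(F)(q)\neq0$ if and only if the differential of $\pi_N(F)$ at $q$ is invertible.
\end{itemize}
In particular $J(F)$ is not the zero form.

\begin{lemma}\label{Lem:Closed}
Let $N\ge2$ and $\psi\in\cB{N}$. There are $F\in H_N$, $G\in W_N$ and a non-zero form $h$ such that
\begin{equation}\label{Eq:Closed}
\pi_N(F)=\psi,\qquad G\circ F=(hx,hy,hz),\qquad h\ \text{ divides }\ J(F)^{N^2}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $\psi$ has degree $N$ (for this case, compare the proof of \cite[Lemma 2.4]{BF}). Let $F,G$ be the triples without common factor that define $\psi,\psi^{-1}$. Then $G\circ F=(hx,hy,hz)$ for a form $h$ of degree $N^2-1$. Each component of the curve $h=0$ is sent by $\psi$ into the finite set $G=0$, so it is contracted, and $J(F)$ vanishes on it by $(*)$. Hence $h$ divides $J(F)^{N^2}$.

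It remains to see that the set of maps $\psi$ for which \eqref{Eq:Closed} has a solution is closed. Let $P$ and $P'$ be the projective spaces of forms of degree $N^2-1$ and $N^2(3N-3)-(N^2-1)$. Consider the set of $(F,G,h,u)\in H_N\times W_N\times P\times P'$ such that
$$[G\circ F]=[hx:hy:hz]\qquad\text{and}\qquad[J(F)^{N^2}]=[hu].$$
As $F$ is birational, neither $G\circ F$ nor $J(F)$ is ever zero. Both conditions are thus equalities of morphisms to a projective space, and this set is closed. Its projection to $H_N$ is closed since $W_N\times P\times P'$ is projective, and we conclude because $\pi_N$ is a closed map.
\end{proof}

\begin{proposition}\label{Prop:Obstruction}
Let $k\ge1$ and $\varphi\in\B{d}\cap\cB{d+k}$. Then there is an irreducible curve $C\subset\p^2$ with $\deg C\le k$ and $\deg\varphi(C)\le k$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{Lem:Closed} to $\psi=\varphi^{-1}$ and $N=d+k$. The triples $F$ and $G$ define $\varphi^{-1}$ and $\varphi$, so $F=af$ and $G=bg$, where $f,g$ are triples of degree $d$ without common factor and $a,b$ are forms of degree $k$. Let $C$ be an irreducible component of the curve $b=0$. If $\varphi$ contracts $C$, we are done.

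Otherwise, let $q$ be a general point of the curve $\varphi(C)$. Then $f(q)\ne0$, the map $\varphi^{-1}$ is a local isomorphism at $q$, and $\varphi^{-1}(q)\in C$. The last property gives $b(F(q))=0$, hence $G(F(q))=0$. By \eqref{Eq:Closed} we get $h(q)=0$, and then $J(F)(q)=0$. By $(*)$, this forces $F(q)=0$, that is, $a(q)=0$. So $\varphi(C)$ is a component of the curve $a=0$, which has degree $k$.
\end{proof}

\subsection{Maps that send no line into a line}
\begin{lemma}\label{Lem:Examples}
If $d\in\{8,10\}$ or $d\ge12$, there is a type of degree $d$ whose multiplicities are all at most $\frac d2-1$.
\end{lemma}
\begin{proof}
The numbers $8,10,12,14,16$ represent all classes modulo $5$. We can therefore write $d=5e-2s$ with $e\ge4$ and $2\le s\le6$. Arrange the type of Example~\ref{Exa:Jonq} as
$$(e;\,1^s,\,0^{6-s},\,e-1,\,1^{2e-2-s}).$$
Let $s_1$ be the sum of the first three multiplicities and $s_2$ that of the next three, so that $s_1+s_2=s$. Apply \eqref{Eq:Quad} to the first three, then to the next three, then to the first three again. The successive values of $c$ are $e-s_1$, $2e-s$ and $e-s_2$. So the degree increases by $4e-2s$, and each of the first six multiplicities by $2e-s$. By Corollary~\ref{Coro:Types},
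$$\bigl(5e-2s;\ (2e-s+1)^s,\ (2e-s)^{6-s},\ e-1,\ 1^{2e-2-s}\bigr)$$
is a type. Since $e\ge4$ and $s\le6$, its largest multiplicity is $2e-s+1$, and $2(2e-s+1)=d-e+2\le d-2$.
\end{proof}

\begin{example}
For $e=4$ and $s=6,5,4$, these are the type $(8;3^7)$ of the Geiser involution and the types $(10;4^5,3^2,1)$ and $(12;5^4,4^2,3,1^2)$.
\end{example}

\begin{corollary}\label{Coro:NotIncluded}
If $d\in\{8,10\}$ or $d\ge12$, then $\B{d}\not\subset\cB{d+1}$.
\end{corollary}
\begin{proof}
By Corollary~\ref{Coro:Types}, the type of Lemma~\ref{Lem:Examples} is that of a map $\varphi$ whose base-points lie in $\p^2$, no three on a line. By \eqref{Eq:Image}, every line $L$ satisfies $\deg\varphi(L)\ge d-2(\frac d2-1)=2$. So $\varphi\notin\cB{d+1}$ by Proposition~\ref{Prop:Obstruction}.
\end{proof}

The first theorem now follows.

\begin{proof}[Proof of Theorem~$\ref{Thm:Closure}$]
As $\B{\le d}$ is closed, the question is whether $\cB{d}$ contains all maps of degree less than $d$. By Proposition~\ref{Prop:Inclusions}, we have
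$$\cB{1}\subset\cB{2}\subset\dots\subset\cB{8}\subset\cB{10}\subset\cB{12},$$
together with $\B{9}\subset\cB{10}$ and $\B{11}\subset\cB{12}$. So it does if $d\le8$ or $d\in\{10,12\}$. If $d\in\{9,11\}$ or $d\ge13$, it does not contain $\B{d-1}$, by Corollary~\ref{Coro:NotIncluded}.
\end{proof}

\section{Maps with nine base-points}
For Theorem~\ref{Thm:Gap} we need maps that send all curves of small degree to curves of large degree. A map with nine base-points can do this for all such curves but one.

\begin{lemma}\label{Lem:Nine}
Let $k\ge1$. There are $\tau\in\Bir(\p^2)$ and a smooth cubic $\Gamma$ such that $\deg\tau(\Gamma)=3$, and $\deg\tau(C)>k^2$ for every irreducible curve $C\ne\Gamma$ of degree at most $k$.
\end{lemma}
\begin{proof}
In a type $(D;m_1,\dots,m_9)$, the three smallest multiplicities have sum at most $D-1$ by \eqref{Eq:Noether}. Applying \eqref{Eq:Quad} to them gives a type of larger degree with nine entries (this is the classical argument of \cite[Exercise V.4.15]{Ha}). Starting from $(1;0^9)$, we thus reach a type $(D;m_1,\dots,m_9)$ with $\frac D3-3k\sqrt{2D}>k^2$. By \eqref{Eq:Noether},
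$$\sum_{i=1}^9\Bigl(\frac D3-m_i\Bigr)^2=2D-1,\qquad\text{so}\qquad\Bigl|\frac D3-m_i\Bigr|<\sqrt{2D}\quad\text{for all }i.$$

Let $V$ be the set of $9$-tuples of distinct points $p_i$ lying on a smooth cubic $\Gamma$ on which no divisor $\sum\mu_ip_i$, with $\mu_i\ge0$, is linearly equivalent to a section by a curve of degree $e$, for $1\le e\le k$. For fixed $\Gamma$, this excludes finitely many proper closed subsets of $\Gamma^9$, because multiplication by a non-zero integer on an elliptic curve is not constant. Since nine general points lie on a smooth cubic, $V$ is dense in $(\p^2)^9$. Lemma~\ref{Lem:Move} gives a map $\tau$ of the chosen type whose points $p_1,\dots,p_9$ form a tuple of $V$. Let $\Gamma$ be the corresponding cubic. Then $\deg\tau(\Gamma)=3D-\sum m_i=3$.

Let $C\ne\Gamma$ be an irreducible curve of degree $e\le k$, with multiplicity $\mu_i$ at $p_i$. The divisor cut by $C$ on $\Gamma$ has degree $3e$ and contains $\sum\mu_ip_i$. It is not equal to it, by the definition of $V$, so $\sum\mu_i\le3e-1$. By \eqref{Eq:Image},
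\[
\deg\tau(C)=\frac D3\Bigl(3e-\sum\mu_i\Bigr)+\sum\Bigl(\frac D3-m_i\Bigr)\mu_i\ge\frac D3-3k\sqrt{2D}>k^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop:Far}
For each $k\ge1$, there is $\varphi\in\Bir(\p^2)$ such that $\deg\varphi(C)>k$ for every irreducible curve $C$ of degree at most $k$.
\end{proposition}
\begin{proof}
Take $\tau$ and $\Gamma$ as in Lemma~\ref{Lem:Nine}. Let $\psi$ be a birational map of degree $k$, given by a triple $g$. Composing $\psi$ on the right with a general automorphism of $\p^2$, we may assume that it has no base-point on $\tau(\Gamma)$. Put $\varphi=\psi\tau$. Then $\deg\varphi(\Gamma)=3k>k$.

Let $C\neq\Gamma$ be irreducible of degree at most $k$. If a non-zero form $b$ of degree at most $k$ vanished on $\varphi(C)$, then the non-zero form $b\circ g$, of degree at most $k^2$, would vanish on the curve $\tau(C)$. This is impossible since $\deg\tau(C)>k^2$.
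\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Gap}$]
Let $\varphi$ be as in Proposition~\ref{Prop:Far}, and let $d$ be its degree. By Proposition~\ref{Prop:Obstruction}, $\varphi\notin\cB{d+i}$ for $1\le i\le k$. This proves the first assertion, and the second is Proposition~\ref{Prop:Third}.
\end{proof}

\end{document}
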